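# The universal q-differential envelope without q-binomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubois-Violette and Kerner identified the universal graded $q$-differential algebra generated by an associative algebra $A$. Their proof defines a product by a $q$-binomial formula and then checks the axioms. We give a short proof that needs neither the formula nor the checks. The envelope is found inside $A\langle t\rangle/(t^N)$, with the $q$-commutator with $t$ as its differential. It is universal because $t$ can act as the differential of any other $q$-differential algebra. The same argument gives the known embedding and acyclicity theorems.

## 1. Introduction

### The theorem

Algebras are associative and unital over $\mathbb C$, homomorphisms and subalgebras are unital, and gradings are by $\mathbb N$. Fix $q\in\mathbb C\setminus\{0\}$, and let $N\in\{1,2,\dots,\infty\}$ be its multiplicative order. When $N=\infty$, all relations involving $N$ are to be omitted.

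A *$q$-differential algebra* is a graded algebra $B$ with a linear map $d$ of degree one such that $d^N=0$ and the $q$-Leibniz rule holds:
$$d(bc)=(db)\,c+q^{|b|}\,b\,dc .$$
Here $|b|$ is the degree of the homogeneous element $b$. The rule forces $d1=0$. A *morphism* is a homomorphism of graded algebras that commutes with the differentials.

Let $A$ be an algebra. We assume $A\ne0$, the other case being trivial. For $0<k<N$, let $E_k$ be a copy of $A/\mathbb C1$ placed in degree $k$. Write $a^{(k)}$ for the class of $a$ in $E_k$, and put $a^{(N)}=0$. Let $T$ be the tensor algebra of $\bigoplus_{0<k<N}E_k$, and set
$$\Omega_q(A)=A\otimes T .$$
This is a graded $(A,T)$-bimodule containing $A=A\otimes1$ and $T=1\otimes T$. Omitting tensor signs, define a linear map $d$ on it by
$$
\begin{aligned}
d\big(a_0a_1^{(k_1)}\cdots a_n^{(k_n)}\big)={}&a_0^{(1)}a_1^{(k_1)}\cdots a_n^{(k_n)}\\
&+\sum_{i=1}^n q^{k_1+\dots+k_{i-1}}\,a_0a_1^{(k_1)}\cdots a_i^{(k_i+1)}\cdots a_n^{(k_n)} .
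\end{aligned}
$$

**Theorem** (Dubois-Violette and Kerner [1, Lemma 4 and Theorem 1]).

1. *There is a unique associative graded product on $\Omega_q(A)$ that extends the bimodule structure and for which $d$ satisfies the $q$-Leibniz rule. With this product, $\Omega_q(A)$ is a $q$-differential algebra.*
2. *For every $q$-differential algebra $B$, every homomorphism $\varphi:A\to B^0$ extends uniquely to a morphism $\Omega_q(A)\to B$.*

The existence of some universal object is formal. The content of the theorem is that this object is exactly $A\otimes T$, so we prove both parts, for every $q\neq0$.

### Previous work

For $q=-1$ the theorem describes the classical algebra of noncommutative differential forms; see Cuntz and Quillen [6, §1]. For general $q$, the simplest earlier proof I know is the original one in [1]. It has five steps, the last three of which are only sketched there.

- Expand $d^n(bc)$ with $q$-binomial coefficients, and use their vanishing at roots of unity to show that $d^N$ is a derivation.
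- Define right multiplication by $A$ through
$$a^{(n)}b=(ab)^{(n)}-\sum_{p=1}^n\binom np_{\!q}\,a^{(n-p)}b^{(p)},\qquad\text{where } a^{(0)}=a .$$
- Use $q$-binomial identities to check that this extends to an associative product.
- Use a further family of identities to check the $q$-Leibniz rule.
- Define the extension of $\varphi$ on monomials and check that it respects the new product.

It is also proved in [1] that $\Omega_q(A)$ embeds in $\bigoplus_m A^{\otimes(m+1)}$, equipped with a suitable differential. The theorem is restated in [2] and [4]. A version over commutative ground rings, which we do not consider here, is treated in [3, §4].

### What is new

The new contribution is the proof, which needs none of these five steps. It realizes the envelope both as a subalgebra of $F=A\langle t\rangle/(t^N)$ and as the quotient space $F/Ft$. The subalgebra supplies the product, the differential and the universal property. The quotient supplies the basis. No $q$-integers or $q$-binomial coefficients occur. Their place is taken by the factorization of $y^N-z^N$ and one triangular change of basis, whose coefficients need not be known. Section 2 contains the whole proof and quotes no result.

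Two ingredients are borrowed. The $q$-commutator and identity (1) below appear in [1, Example 1] for matrix algebras, and such differentials are studied in general by Abramov [5]. Letting forms act as operators and evaluating at $1$ is a device used for $q=-1$ by Cuntz and Quillen [6, §1].

## 2. Proof of the theorem

### Step 1. The model

For an element $s$ of degree one in a graded algebra, put
$$\partial_s w=sw-q^{|w|}ws .$$
This map satisfies the $q$-Leibniz rule, since
$$(sv-q^{|v|}vs)\,w+q^{|v|}v\,(sw-q^{|w|}ws)=svw-q^{|v|+|w|}vws .$$
Let $\ell$ and $r$ be left and right multiplication by $s$. These operators commute. If $N<\infty$, any $N$ consecutive powers of $q$ are exactly the $N$-th roots of unity, so
$$\partial_s^Nw=\prod_{j=0}^{N-1}\big(\ell-q^{|w|+j}r\big)\,w=(\ell^N-r^N)\,w=s^Nw-ws^N. \tag{1}$$

Let $A\langle t\rangle$ be the algebra obtained from $A$ by freely adjoining an element $t$ of degree one. Its part of degree $m$ is $A^{\otimes(m+1)}$, where $a_0\otimes\dots\otimes a_m$ is written $a_0ta_1\cdots ta_m$. Put
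$$F=A\langle t\rangle/(t^N),\qquad \partial=\partial_t .$$
By (1), $(F,\partial)$ is a $q$-differential algebra, and $F^0=A$. Let $U$ be the smallest $\partial$-stable graded subalgebra of $F$ containing $A$.

### Step 2. $U$ is universal

Let $(B,d)$ be a $q$-differential algebra and $\varphi:A\to B^0$ a homomorphism. Let $\operatorname{Op}(B)$ be the graded algebra whose part of degree $m$ consists of the linear operators on $B$ that raise degree by $m$. It contains $d$. Left multiplication, $\lambda(b)c=bc$, is an embedding $\lambda:B\to\operatorname{Op}(B)$, and the $q$-Leibniz rule says precisely that
$$\lambda(db)=\partial_d\,\lambda(b). \tag{2}$$

Since $d^N=0$, there is a homomorphism of graded algebras
$$\rho:F\to \operatorname{Op}(B),\qquad \rho(a)=\lambda(\varphi(a)),\quad \rho(t)=d,$$
and it satisfies $\rho\,\partial=\partial_d\,\rho$. By (2), $\rho^{-1}(\lambda(B))$ is a $\partial$-stable graded subalgebra containing $A$, so it contains $U$. Therefore
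$$\lambda^{-1}\rho:U\to B,\qquad u\mapsto\rho(u)(1),$$
is a morphism extending $\varphi$. It is the only one, since any two agree on a $\partial$-stable graded subalgebra containing $A$.

Now take $B=U$, with $\varphi$ the identity of $A$. Uniqueness gives $u=\rho(u)(1)$ for all $u\in U$. On the other hand, $\rho(ft)(1)=\rho(f)(\partial1)=0$ for all $f\in F$. Hence
$$U\cap Ft=0. \tag{3}$$

### Step 3. $U$ is $A\otimes T$

Since $\partial1=0$, there is a well-defined linear map
$$\mu:A\otimes T\to U,\qquad a_0a_1^{(k_1)}\cdots a_n^{(k_n)}\mapsto a_0\,(\partial^{k_1}a_1)\cdots(\partial^{k_n}a_n).$$
We show that it is bijective.

Choose a basis $\{1\}\sqcup X$ of $A$, and consider words in the alphabet $X\sqcup\{t\}$. The tensor product basis of $A\langle t\rangle$ consists of the words in which no two letters of $X$ are adjacent. To form $F/Ft$, we divide by the span of all $ut^Nv$ and $ut$, where $u$ and $v$ are basis words. These products are themselves basis words. So $F/Ft$ has as a basis the remaining ones, which we call *normal*:
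$$w=x_0\,t^{k_1}x_1\cdots t^{k_n}x_n,$$
where $n\ge0$, $0<k_i<N$, $x_0\in\{1\}\cup X$ and $x_1,\dots,x_n\in X$. The corresponding monomials
$$\widehat w=x_0\,x_1^{(k_1)}\cdots x_n^{(k_n)}$$
form a basis of $A\otimes T$.

Define the *weight* of any word to be the number of pairs of positions with $t$ in the earlier position and a letter of $X$ in the later one. In $F/Ft$, every word is a linear combination of normal words of no greater weight. To see this, multiply out each maximal string of letters of $X$ and expand it in the basis of $A$. Each string is replaced by at most one letter, which cannot raise the weight, and each resulting word is normal or vanishes in $F/Ft$.

By the definition of $\partial$, for $x\in X$ there are scalars $c_{kj}$ with
$$\partial^kx=t^kx+\sum_{j=1}^k c_{kj}\,t^{k-j}x\,t^j .$$
Thus $\mu(\widehat w)$ is $w$ plus a combination of words obtained from $w$ by moving some $t$'s to the right past letters of $X$. Each such move lowers the weight. Hence, in $F/Ft$,
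$$\mu(\widehat w)=w+(\text{a linear combination of normal words of smaller weight}). \tag{4}$$
These elements form a basis of $F/Ft$. They span by induction on the weight, and they are independent because the terms of largest weight in a relation cannot cancel. So the composite
$$A\otimes T\xrightarrow{\ \mu\ }U\longrightarrow F/Ft \tag{5}$$
is bijective. The second arrow is injective by (3), so both arrows are bijective.

### Step 4. Conclusion

The bijection $\mu$ preserves degrees and is the identity on $A$. It satisfies $\mu(a\omega\theta)=a\,\mu(\omega)\,\mu(\theta)$ for $a\in A$, $\omega\in A\otimes T$ and $\theta\in T$. It also satisfies $\mu d=\partial\mu$, by the $q$-Leibniz rule for $\partial$ and $\partial^N=0$. Transporting the product of $U$ along $\mu$ therefore gives a $q$-differential algebra as required in part 1, and Step 2 gives part 2.

Finally, any other product as in part 1 gives a $q$-differential algebra $B$ with the same underlying space and the same $d$. By part 2, there is a morphism $\Omega_q(A)\to B$ that fixes $A$. For either product, the monomial $a_0a_1^{(k_1)}\cdots a_n^{(k_n)}$ is the product of $a_0,d^{k_1}a_1,\dots,d^{k_n}a_n$. So this morphism is the identity map, and the two products coincide. ∎

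## 3. Two consequences

The proof of the theorem is complete. We now show that it also yields the other two results about $\Omega_q(A)$ stated in [1]. The first is announced in [1, §5] and obtained in [2] by means of a homotopy operator. Here it can be read off from the basis.

**Corollary 1 (acyclicity).** *If $N<\infty$ and $0<p<N$, then on $\Omega_q(A)$*
$$\ker d^p=\mathbb C1\oplus\operatorname{im}d^{N-p}.$$

*Proof.* We have $\partial u\equiv tu \pmod{Ft}$, so the isomorphism (5) turns $d$ into left multiplication by $t$ on $F/Ft$. This operator kills $1$. The other normal words fall into disjoint chains
$$v\mapsto tv\mapsto\dots\mapsto t^{N-1}v\mapsto0,$$
one for each normal word $v$ beginning with a letter of $X$. On the span of each chain, the kernel of $t^p$ equals the image of $t^{N-p}$. ∎

The second result is [1, Lemma 3 and Proposition 1]. It gives the form of the theorem stated in [2].

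**Corollary 2 (embedding).** *Let $q\ne1$. There is a unique $q$-differential $D$ on $A\langle t\rangle$ with $Dt=t^2$ and $Da=ta-at$ for $a\in A$. The morphism $\Omega_q(A)\to (A\langle t\rangle,D)$ that fixes $A$ is injective. It therefore identifies $\Omega_q(A)$ with the smallest $D$-stable subalgebra containing $A$.*

*Proof.* The assignments
$$a\mapsto\begin{pmatrix}a&ta-at\\0&a\end{pmatrix},\qquad t\mapsto\begin{pmatrix}qt&t^2\\0&t\end{pmatrix}$$
define a homomorphism $A\langle t\rangle\to M_2(A\langle t\rangle)$. Its upper right entry is a map $D$ of degree one that has the prescribed values and satisfies the $q$-Leibniz rule. Such a map is unique because $A$ and $t$ generate.

Put $[k]=1+q+\dots+q^{k-1}$, with $[0]=0$. The $q$-Leibniz rule gives $D(t^k)=[k]\,t^{k+1}$ and $D^2a=(1+q)\,t\,Da$. Hence $D(t^{k-1}Da)=[k+1]\,t^kDa$ for $k\geq1$, and by induction
$$D^kt=[1]\cdots[k]\;t^{k+1},\qquad D^ka=[1]\cdots[k]\;\big(t^ka-t^{k-1}at\big). \tag{6}$$

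If $N<\infty$, then $[N]=0$, so $D^N$ kills $A$ and $t$. Identity (2) uses only the $q$-Leibniz rule. Together with (1), it gives
$$\lambda(D^Nw)=D^N\lambda(w)-\lambda(w)D^N .$$
Thus $D^N$ is a derivation that kills the generators, and $D^N=0$.

The morphism given by the theorem sends $\widehat w$ to $x_0(D^{k_1}x_1)\cdots(D^{k_n}x_n)$. We have $[k]\neq0$ for $0<k<N$. By (6) and the argument for (4), the image of this element in $F/Ft$ is a nonzero multiple of $w$ plus a combination of normal words of smaller weight. These images are linearly independent, so the morphism is injective. ∎

**Remark.** Nothing specific to $\mathbb C$ was used. All the proofs hold verbatim over any field, for any nonzero $q$ in it.
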